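\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Ric}{\mathit{Ricci}}
\newcommand{\vol}{\mathit{Vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title[Eigenvalue inequalities on weighted manifolds]{Eigenvalue inequalities on weighted manifolds with a lower Bakry-\'Emery curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how small the $k$th eigenvalue of the weighted Laplacian can be on an $n$-dimensional manifold whose Bakry-\'Emery curvature is at least $\rho>0$. For large $k$ the answer is $\rho(\log k)^2/n$, and the model space is hyperbolic rather than Gaussian. We also find the corresponding form of Gromov's inequality for convex domains, and show that in non-negative curvature the weighted harmonic functions of given polynomial growth form a finite-dimensional space. No bound on the weight is assumed.
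\end{abstract}

\maketitle

\section{Statements and discussion}
\label{results}

\subsection{Notation and background}
By a weighted manifold $(M,g,f)$ we mean a complete connected Riemannian manifold of dimension $n\geqslant 2$ together with a smooth function $f$. It carries the measure $d\mu=e^{-f}d\vol_g$, the weighted Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, and the Bakry-\'Emery curvature $\Ric_f=\Ric+\Hess f$. If $\Ric_f\geqslant\rho>0$, then $\mu$ has Gaussian tails, and the spectrum of $-\Delta_f$ in $L^2(\mu)$ is a discrete sequence
$$
0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\ldots,\qquad\text{where}\quad\lambda_1\geqslant\rho,
$$
see~\cite{BGL,CZ,HN,WW}. The same symbols stand for the Neumann eigenvalues of a precompact Lipschitz domain, and $N(\lambda)$ is the number of indices $k$ with $\lambda_k<\lambda$. A domain $\Omega\subset M$ is called {\it convex} if it contains a shortest geodesic of $M$ between any two of its points; the case $\Omega=M$ is allowed. We write
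$$
H=\frac{\pi^2}{2}(n-1)+4\leqslant 5n\qquad\text{and}\qquad\ell_k=\log(k+1).
$$
The constants $C_i$ and $c_i$ are absolute; in particular, they do not depend on $n$.

Most of the classical consequences of a lower Ricci curvature bound are known to extend to weighted manifolds when $f$ or $\nabla f$ is bounded, with constants that depend on this bound~\cite{WW}. For a general weight the volume doubling property fails, and the condition $\Ric_f\geqslant\rho$ is usually treated as an infinite-dimensional one. Our aim is to show that the dimension of $M$ still controls the whole spectrum, and to find the exact order of this control. The rest of this section contains the statements, an outline of the method, and two open problems. Section~\ref{prem} is devoted to covering numbers. The inequalities are proved in Section~\ref{proofs}, and their sharpness in Section~\ref{examples}.

\subsection{Lower eigenvalue bounds: Milman's comparison problem}
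The inequality $\lambda_1\geqslant\rho$ turns into an equality on the Gaussian space $(\mathbb R^n,\,f=\rho\abs{x}^2/2)$, whose eigenvalues grow like $k^{1/n}$. E.~Milman~\cite{Mi} asked whether this space is also extremal for the higher eigenvalues, or at least for the heat trace. Using Caffarelli's contraction theorem, he proved that it is when the metric $g$ is Euclidean. He observed that round spheres violate the comparison of individual eigenvalues, and proposed conjectures under topological restrictions. Counterexamples to such conjectures have been given by Aryan~\cite{Ar}; for a positive result on the unweighted two-sphere see~\cite{LWX}.

This leaves the underlying problem: {\it what lower bound on $\lambda_k$, and what upper bound on the heat trace, follow from the dimension and the inequality $\Ric_f\geqslant\rho$ alone?} The general estimates that we know of, such as those in~\cite{Mi,Wa00}, need further hypotheses or further information on the measure $\mu$. The next two theorems answer this question.

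\begin{theorem}
\label{main}
Let $(M,g,f)$ be an $n$-dimensional weighted manifold with $\Ric_f\geqslant\rho>0$. Then
\begin{equation}
\label{trace}
\sum_{k\geqslant 0}e^{-t\lambda_k}\leqslant\exp\left(\frac{H}{2(e^{\rho t}-1)}\right)\qquad\text{for any}\quad t>0,
\end{equation}
and
\begin{equation}
\label{lower}
\lambda_k\geqslant\frac{\rho\,\ell_k}{2\log(1+H/\ell_k)}\geqslant\frac{\rho}{2H}\,\ell_k^2\qquad\text{for any}\quad k\geqslant 1.
\end{equation}
\end{theorem}

Denote by $\Lambda(n,k)$ the infimum of $\lambda_k/\rho$ over all weighted manifolds as in Theorem~\ref{main}. Inequality~\eqref{lower} captures its dependence on both variables.

\begin{theorem}
\label{sharp}
For any $n\geqslant 2$ and $k\geqslant 1$ we have
$$
C_1^{-1}\left(1+\frac{\ell_k}{\log(1+n/\ell_k)}\right)\leqslant\Lambda(n,k)\leqslant C_1\left(1+\frac{\ell_k}{\log(1+n/\ell_k)}\right).
$$
When $\ell_k\leqslant n/2$ the upper bound is realised by the Gaussian space. When $\ell_k\geqslant n/2$ it is realised by the hyperbolic space $\mathbb H^n$ with $f=(n-1)\dist(o,\cdot)^2$, and if $n\geqslant 4$, also by a weighted manifold diffeomorphic to $S^n$.
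\end{theorem}

Thus the Gaussian comparison is true, up to an absolute factor, for exponentially many eigenvalues. Beyond this range no power of $k$ is a lower bound for $\lambda_k/\rho$, even on a single manifold diffeomorphic to $\mathbb R^2$. The hyperbolic example also shows that the order $n/(\rho t)$ of the exponent in~\eqref{trace} is correct as $t\to 0$. Hence the Gaussian comparison for the heat trace fails in every dimension $n\geqslant 2$.

\subsection{Lower eigenvalue bounds: Gromov's inequality for arbitrary weights}
On a closed manifold of diameter $d$ and non-negative Ricci curvature Gromov~\cite[Appendix~C]{Gro} proved that $\lambda_k\geqslant c(n)d^{-2}k^{2/n}$. Hassannezhad, Kokarev, and Polterovich~\cite{HKP} extended this bound to the Neumann problem on convex domains. Weighted versions, with constants depending on $\sup\abs{f}$, can be found in~\cite{WuWu}. The following statement describes what remains for an arbitrary weight.

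\begin{theorem}
\label{domains}
Let $(M,g,f)$ be an $n$-dimensional weighted manifold with $\Ric_f\geqslant\rho$, where $\rho\in\mathbb R$. Let $\Omega\subset M$ be a convex precompact domain of diameter $d$ whose boundary is Lipschitz or empty, and set $K=H+2\max\{0,-\rho\}d^2$. Then the Neumann counting function satisfies
\begin{equation}
\label{dom:diam}
\log N(\lambda)\leqslant C_2\left(K^2+(K^2d^2\lambda)^{1/4}\right)\qquad\text{for any}\quad\lambda>0.
\end{equation}
If $\rho>0$, then in addition
\begin{equation}
\label{dom:pos}
\log N(\lambda)\leqslant C_2\left(n^2+(n\lambda/\rho)^{1/2}\right)\qquad\text{for any}\quad\lambda>0.
\end{equation}
Conversely, for any $n\geqslant 2$ and $k\geqslant 1$ there is such a domain with $\rho>0$ for which
\begin{equation}
\label{dom:ex}
\lambda_kd^2\leqslant C_3(n+\ell_k)^4/n^2\qquad\text{and}\qquad\lambda_k/\rho\leqslant C_3(n+\ell_k)^2/n.
\end{equation}
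\end{theorem}

In particular, when $\log k$ is large compared with $n^2$, the infimum of $\lambda_kd^2$ under the hypothesis $\Ric_f\geqslant 0$ is comparable to $(\log k)^4/n^2$. For comparison, on closed manifolds the dimension-free Harnack inequality of Wang~\cite{Wa97} gives a lower bound of order $(\log k)^2$.

\subsection{Harmonic functions of polynomial growth}
Yau conjectured that on a complete manifold of non-negative Ricci curvature the harmonic functions that grow at most like $r^\alpha$, where $r=\dist(o,\cdot)$, form a finite-dimensional space. This was proved by Colding and Minicozzi~\cite{CM97}, and by~\cite{CM98,Li} the dimension is at most $C(n)\alpha^{n-1}$ for $\alpha\geqslant 1$. Under the hypothesis $\Ric_f\geqslant 0$ Brighton~\cite{Br} showed that bounded solutions of $\Delta_fu=0$ are constant, and Munteanu and Wang~\cite{MW} obtained the finite-dimensionality when $f$ is bounded. For a general weight the question appears to have been open.

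Denote by $\mathcal P_\alpha$ the space of solutions to $\partial_tu=\Delta_fu$ on $M\times(-\infty,0]$ such that $u=O((1+r+\abs{t})^\alpha)$. Let $\mathcal H_\alpha\subset\mathcal P_\alpha$ be the subspace of solutions independent of $t$.

\begin{theorem}
\label{yau}
Let $(M,g,f)$ be an $n$-dimensional weighted manifold with $\Ric_f\geqslant 0$. Then
\begin{equation}
\label{dim}
\dim\mathcal H_\alpha\leqslant\dim\mathcal P_\alpha\leqslant\exp\big(2\sqrt{H\alpha}\big)\qquad\text{for any}\quad\alpha>0.
\end{equation}
Conversely, for any $n\geqslant 5$ and $\alpha\geqslant C_4n$ there is such a manifold with $\dim\mathcal H_\alpha\geqslant\exp(C_4^{-1}\sqrt{n\alpha})$.
\end{theorem}

So Yau's conjecture holds for all weights, and in particular for the drift Laplacian of every complete steady gradient Ricci soliton. The polynomial bound on the dimension does not survive.

\subsection{The method and related open problems}
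We follow the scheme of~\cite{HKP}, which has earlier relatives in~\cite{CM97,LM}. There a function is mapped to the list of its mean values over the balls of a covering. The Neumann-Poincar\'e inequality makes this map injective on the span of the low eigenfunctions, and so $N(\lambda)$ does not exceed the number of balls.

In~\cite{HKP} the cardinality and the multiplicity of the covering are controlled by the Bishop-Gromov theorem, which we do not have. Instead, for a finite measure $\sigma$ on $M$ and $\beta\geqslant 0$ we consider
\begin{equation}
\label{W}
W(\sigma,\beta)=\int\left(\int e^{-\beta\dist(x,y)^2}d\sigma(y)\right)^{-1}d\sigma(x).
\end{equation}
For a doubling measure this quantity is comparable to the number of balls of radius $\beta^{-1/2}$ needed to cover the support, and we call it the {\it covering number} of $\sigma$. The main new ingredients are bounds for $W$ that do not involve $f$, and a Hardy inequality which confines the low eigenfunctions to the set where $\mu$ is doubling. Both are derived from the weighted form of an estimate for the distance function due to Bamler~\cite{Ba}.

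With these tools the argument of~\cite{HKP} proves Theorem~\ref{domains}. For Theorems~\ref{main} and~\ref{yau} we use its continuous version, where the mean values are taken with respect to heat kernels and Wang's Harnack inequality replaces the Poincar\'e inequality. This use of the Harnack inequality is known, cf.~\cite{Mi,Wa00}.

The numerical constants in our statements are not optimal. A heuristic count of the phase space volume in the hyperbolic example suggests the following question.
\begin{open}
Does $\Lambda(n,k)/(\log k)^2$ converge to $1/(n-1)$ as $k\to+\infty$?
\end{open}
Our closed examples need two auxiliary dimensions, and the examples in Theorem~\ref{yau} need a third.
\begin{open}
On closed weighted surfaces with $\Ric_f\geqslant\rho>0$, is $\lambda_k/\rho$ bounded below by a positive power of $k$, up to an absolute factor? Is $\dim\mathcal H_\alpha$ bounded by a polynomial in $\alpha$ when $n\leqslant 4$?
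\end{open}

\section{Poincar\'e inequality and covering numbers}
\label{prem}
Throughout this section $\Ric_f\geqslant\rho$, $\kappa=\max\{0,-\rho\}$, and $\Omega\subset M$ is a convex domain. If $\Omega$ is precompact, then $d$ is its diameter and $K=H+2\kappa d^2$.

\subsection{Poincar\'e inequality}
The following inequality needs no doubling hypothesis. The argument is that of Rajala~\cite{Ra}.

\begin{prop}
\label{poincare}
Suppose that $\Omega$ is precompact, and let $B_R\subset B_{2R}$ be metric balls with a common centre in $\Omega$. Then for any $u\in H^1(\Omega)$ with the $\mu$-mean value $u_R$ over $B_R\cap\Omega$ we have
$$
\int_{B_R\cap\Omega}\abs{u-u_R}^2d\mu\leqslant 4R^2e^{\kappa d^2/8}\int_{B_{2R}\cap\Omega}\abs{\nabla u}^2d\mu.
$$
\end{prop}

\begin{proof}
We may assume that $u$ is smooth. Choose a number $c$ and a partition of $B_R\cap\Omega$ into sets $A_0$ and $A_1$ of equal measure such that $u\geqslant c$ on $A_0$ and $u\leqslant c$ on $A_1$. Let $T$ be the optimal transport map from $\mu|_{A_0}$ to $\mu|_{A_1}$ for the quadratic cost. We use two standard facts, see~\cite{CMS,Vi}. For almost every $x$ there is a unique shortest geodesic $s\mapsto T_s(x)$, $s\in[0,1]$, from $x$ to $T(x)$. Further, the image of $\mu|_{A_0}$ under $T_s$ has a density $\varrho_s$ with respect to $\mu$, and
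$$
\log\varrho_s(T_s(x))\leqslant(1-s)\log\varrho_0(x)+s\log\varrho_1(T(x))-\frac{\rho}{2}s(1-s)\dist(x,T(x))^2.
$$
In our case the geodesics lie in $B_{2R}\cap\Omega$, and $\varrho_s\leqslant e^{\kappa d^2/8}$. Since $u-c$ and $u\circ T-c$ have opposite signs on $A_0$,
\begin{multline*}
\int_{B_R\cap\Omega}\abs{u-c}^2d\mu\leqslant\int_{A_0}\abs{u-u\circ T}^2d\mu\leqslant 4R^2\int_0^1\!\int_{A_0}\abs{\nabla u}^2\circ T_s\,d\mu\,ds\\
\leqslant 4R^2e^{\kappa d^2/8}\int_{B_{2R}\cap\Omega}\abs{\nabla u}^2d\mu.
\end{multline*}
Replacing $c$ by $u_R$ does not increase the left-hand side.
\end{proof}

\subsection{Laplacian comparison in two variables}
Set $D(x,y)=\dist(x,y)^2$. The weighted Laplacian of $D$ in one variable can not be bounded without information on $f$. In the sum over both variables, however, the weight enters only through $\Ric_f$. For Ricci flows the computation below, with the same constant $H$, is due to Bamler~\cite[Section~3]{Ba}.

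\begin{lemma}
\label{two}
For any non-negative Lipschitz function $\Psi$ on $\Omega\times\Omega$ with bounded support we have
$$
-\iint_{\Omega\times\Omega}\langle\nabla\Psi,\nabla D\rangle\,d\mu\,d\mu\leqslant\iint_{\Omega\times\Omega}\Psi\,(H-2\rho D)\,d\mu\,d\mu,
$$
where the gradients are taken on $M\times M$.
\end{lemma}

\begin{proof}
Suppose that $y\ne x$ is not in the cut locus of $x$, and let $\gamma:[0,l]\to M$ be the shortest unit speed geodesic from $x$ to $y$. By the second variation formula,
$$
\Delta_x\dist(x,y)\leqslant\int_0^l\left((n-1)\phi'^2-\phi^2\Ric(\gamma',\gamma')\right)ds\qquad\text{for}\quad\phi(s)=\cos\frac{\pi s}{2l}.
$$
The same bound holds for $\Delta_y\dist(x,y)$ with the sine in place of the cosine. The two drift terms add up to $(f\circ\gamma)'(0)-(f\circ\gamma)'(l)=-\int_0^l\Hess f(\gamma',\gamma')\,ds$. Hence
$$
(\Delta_{f,x}+\Delta_{f,y})\dist(x,y)\leqslant\frac{(n-1)\pi^2}{4l}-\int_0^l\Ric_f(\gamma',\gamma')\,ds,
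$$
and so $(\Delta_{f,x}+\Delta_{f,y})D\leqslant H-2\rho D$ almost everywhere.

Now fix $x\in\Omega$, and write $d\mu=J(r,\xi)\,dr\,d\xi$ in the polar coordinates centred at $x$. By convexity, the part of $\Omega$ outside the cut locus has the form $\{r<R(\xi)\}$, and there $J\Delta_f(r^2)=\partial_r(2rJ)$. We integrate by parts along each ray, and discard the boundary term $-2r\Psi J\leqslant 0$. This gives
$$
-\int_\Omega\langle\nabla_y\Psi,\nabla_yD\rangle\,d\mu(y)\leqslant\int_\Omega\Psi\,\Delta_{f,y}D\,d\mu(y),
$$
where the Laplacian is understood pointwise. It remains to integrate in $x$, and to add the inequality with the roles of $x$ and $y$ exchanged.
\end{proof}

\subsection{Covering numbers: the weighted volume}
In this subsection we assume that $\Omega$ is precompact or $\rho>0$. Then $D$ is integrable on $\Omega\times\Omega$, and we normalise $\mu(\Omega)=1$. For $x\in\Omega$ define
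$$
v_\beta(x)=\int_\Omega e^{-\beta D(x,y)}d\mu(y),\qquad m_\beta(x)=\frac{1}{v_\beta(x)}\int_\Omega D(x,y)e^{-\beta D(x,y)}d\mu(y),
$$
and abbreviate $W(\beta)=W(\mu|_\Omega,\beta)=\int_\Omega v_\beta^{-1}d\mu$. The function $v_\beta$ is Lipschitz, $m_\beta=-\partial_\beta\log v_\beta$, and $m_\beta\leqslant m_0$ because $\log v_\beta$ is convex in $\beta$. For $\beta>0$ we also set
$$
X_\beta=-\beta^{-1}\nabla\log v_\beta=v_\beta^{-1}\int_\Omega\nabla_xD\;e^{-\beta D}d\mu(y).
$$
Since $\abs{\nabla_xD}^2=4D$, Jensen's inequality shows that $\abs{X_\beta}^2\leqslant 4m_\beta$. The remaining integrals in this subsection are taken over $\Omega$.

\begin{lemma}
\label{basic}
For any $\beta>0$ and any bounded Lipschitz function $\psi\geqslant 0$ on $\Omega$ we have
$$
\int\psi\left(8\beta m_\beta-\beta\abs{X_\beta}^2+2\rho m_\beta\right)d\mu\leqslant H\int\psi\,d\mu+\int\langle\nabla\psi,X_\beta\rangle\,d\mu.
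$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{two} to $\Psi(x,y)=\psi(x)v_\beta(x)^{-1}e^{-\beta D(x,y)}$, whose gradient is
$$
\nabla\Psi=-\beta\Psi\nabla D+v_\beta^{-1}e^{-\beta D}\,(\nabla\psi+\beta\psi X_\beta,\,0).
$$
Since $\abs{\nabla D}^2=8D$, integration in $y$ gives the statement. If $\Omega$ is unbounded, we first multiply $\Psi$ by cut-off functions that increase to $1$ and whose gradients tend to zero uniformly. After integration in $y$ every term is bounded in absolute value by a multiple of the integrable function $1+m_0$, and we may pass to the limit.
\end{proof}

Three choices of $\psi$ yield the three statements that replace the volume comparison theorem.

\begin{prop}
\label{W:pos}
If $\rho>0$, then $\log W(\beta)\leqslant H\beta/(2\rho)$ for any $\beta>0$.
\end{prop}

\begin{proof}
Take $\psi=(v_\beta+\epsilon)^{-1}$, where $\epsilon>0$. Then $\langle\nabla\psi,X_\beta\rangle\leqslant\beta\psi\abs{X_\beta}^2$. Since $2\beta\abs{X_\beta}^2\leqslant 8\beta m_\beta$, Lemma~\ref{basic} gives $2\rho\int\psi m_\beta\,d\mu\leqslant H\int\psi\,d\mu$. Therefore,
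$$
\frac{d}{d\beta}\int\frac{d\mu}{v_\beta+\epsilon}=\int\frac{m_\beta v_\beta}{(v_\beta+\epsilon)^2}\,d\mu\leqslant\frac{H}{2\rho}\int\frac{d\mu}{v_\beta+\epsilon}.
$$
We integrate this inequality from $\beta=0$, where $v_0=1$, and let $\epsilon\to 0$.
\end{proof}

\begin{prop}
\label{W:diam}
If $\Omega$ is precompact, then $\log W(\beta)\leqslant 29(K^2d^2\beta)^{1/3}$ for any $\beta>0$.
\end{prop}

\begin{proof}
Rescale the metric so that $d=1$. For $b>0$ and $0\leqslant\epsilon\leqslant 1/2$ set
$$
F(b,\epsilon)=\frac{1}{1-\epsilon}\log\int v_b^{\epsilon-1}d\mu.
$$
Then $\log W(\beta)=F(\beta,0)$, and $F(b,\epsilon)\leqslant b$ because $v_b\geqslant e^{-b}$. This proves the statement for $\beta\leqslant 8K$.

Suppose that $\beta>8K$, and let $b\geqslant 8K$ and $\epsilon>0$. Denote by $\psi$ the probability density proportional to $v_b^{\epsilon-1}$, and set $\Ent\psi=\int\psi\log\psi\,d\mu$. Differentiation gives
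$$
\partial_bF=\int\psi m_b\,d\mu,\qquad\partial_\epsilon F=-(1-\epsilon)^{-2}\Ent\psi.
$$
Since $\nabla\psi=(1-\epsilon)b\psi X_b$ and $m_b\leqslant 1$, Lemma~\ref{basic} shows that $4\epsilon b\int\psi m_b\,d\mu\leqslant K$. Consequently,
$$
I:=\int\psi^{-1}\abs{\nabla\psi}^2d\mu\leqslant 4b^2\int\psi m_b\,d\mu\leqslant Kb/\epsilon.
$$
By convexity, $\bar\Omega$ is a $CD(-\kappa,\infty)$ space. Hence it satisfies the HWI inequality $\Ent\psi\leqslant w\sqrt I+\kappa w^2/2$, where $w\leqslant d=1$ is the quadratic Wasserstein distance between $\psi\mu$ and $\mu$, see~\cite[Chapters~20 and~30]{Vi}. Thus $\Ent\psi\leqslant 2\sqrt{Kb/\epsilon}$, and
$$
\abs{\partial_bF}\leqslant K/(4\epsilon b),\qquad\abs{\partial_\epsilon F}\leqslant 8\sqrt{Kb/\epsilon}.
$$
Set $\epsilon(b)=(K/b)^{1/3}$. On the segment from $(\beta,0)$ to $(\beta,\epsilon(\beta))$ the function $F$ changes by at most $16(K^2\beta)^{1/3}$. The derivative of $b\mapsto F(b,\epsilon(b))$ is at most $3K^{2/3}b^{-2/3}$ in absolute value, so over $[8K,\beta]$ this function changes by at most $9(K^2\beta)^{1/3}$. Finally, $F(8K,1/2)\leqslant 8K\leqslant 4(K^2\beta)^{1/3}$. The sum of the three bounds is the desired one.
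\end{proof}

\begin{prop}[Hardy inequality]
\label{hardy}
If $\Omega$ is precompact, then for any $\beta>0$ and any Lipschitz function $u$ on $\Omega$ we have
$$
\int m_\beta u^2d\mu\leqslant\frac{K}{2\beta}\int u^2d\mu+\frac{1}{\beta^2}\int\abs{\nabla u}^2d\mu.
$$
\end{prop}

\begin{proof}
Lemma~\ref{basic} with $\psi=u^2$, together with $\abs{X_\beta}^2\leqslant 4m_\beta$ and $m_\beta\leqslant d^2$, gives
$$
4\beta\int m_\beta u^2d\mu\leqslant K\int u^2d\mu+4\int\sqrt{m_\beta}\,\abs{u}\abs{\nabla u}\,d\mu.
$$
The last term is at most $2\beta\int m_\beta u^2d\mu+2\beta^{-1}\int\abs{\nabla u}^2d\mu$.
\end{proof}

\subsection{Covering numbers: heat kernel measures}
Let $P_t$ be the heat semigroup of $\Delta_f$. Under a lower bound on $\Ric_f$ it preserves constants~\cite{BGL}. For a fixed point $o\in M$ define the probability measures $\nu_s$ by $\int h\,d\nu_s=P_sh(o)$.

We use the following comparison principle. Let $h\geqslant 0$ be continuous on $[0,S]\times M$ and locally Lipschitz on $(0,S]\times M$. Suppose that $(\partial_s+\Delta_f)h\leqslant G$ in the sense of distributions, where $G$ is a bounded continuous function on $M$. Then
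\begin{equation}
\label{dynkin}
P_S(h(S,\cdot))\leqslant h(0,\cdot)+\int_0^SP_sG\,ds.
\end{equation}
To see this, one tests the inequality against the Dirichlet heat kernel of a smooth precompact domain, and lets the domain exhaust $M$.

\begin{prop}
\label{W:heat}
If $\Ric_f\geqslant 0$, then $\log W(\nu_s,\beta)\leqslant H\beta s$ for any $s>0$ and $\beta>0$.
\end{prop}

\begin{proof}
Set $E=e^{-\beta D}$ and $w(s,x)=\int E(x,y)\,d\nu_s(y)$. The function $w$ is positive, and is Lipschitz in $x$ uniformly in $s$. By interior parabolic estimates it is locally Lipschitz in $s>0$, uniformly in $x$. It extends continuously to $s=0$, with $w(0,o)=1$.

Applying Lemma~\ref{two} with $\Omega=M$ to the product of $E$ and a test function, we see that
$$
(\Delta_{f,x}+\Delta_{f,y})E\geqslant(8\beta^2D-\beta H)E
$$
in the sense of distributions. Thus for a test function $\zeta\geqslant 0$ on $M$ the bounded Lipschitz function $h(y)=\int\zeta(x)E(x,y)\,d\mu(x)$ satisfies $\Delta_fh\geqslant G$, where
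$$
G(y)=\int\left((8\beta^2D-\beta H)\zeta-\Delta_f\zeta\right)E\,d\mu(x)
$$
is bounded and continuous. Inequality~\eqref{dynkin} for the function $\sup h-h$ and the semigroup property show that $\partial_sP_sh(o)\geqslant P_sG(o)$. Since $\zeta$ is arbitrary, we obtain the distributional inequality
$$
(\partial_s+\Delta_f)w\geqslant 8\beta^2\int DE\,d\nu_s(y)-\beta Hw\geqslant 2w^{-1}\abs{\nabla w}^2-\beta Hw,
$$
where the second step is the Cauchy-Schwarz inequality. By the chain rule, this means that $(\partial_s+\Delta_f)(e^{-\beta Hs}/w)\leqslant 0$. Now inequality~\eqref{dynkin} with $G=0$, evaluated at $o$, gives $\int w(s,\cdot)^{-1}d\nu_s\leqslant e^{\beta Hs}$.
\end{proof}

\section{Lower eigenvalue bounds and dimension bounds}
\label{proofs}

\subsection{Proof of Theorem~\ref{domains}: the inequalities for the counting function}
It is sufficient to show that
\begin{equation}
\label{count}
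\log N(\lambda)\leqslant\log W(2\beta)+c_1K^2+6\lambda/\beta\qquad\text{for any}\quad\lambda>0,\ \beta>0.
\end{equation}
Indeed, inequality~\eqref{dom:diam} then follows from Proposition~\ref{W:diam} with $\beta=\lambda(K^2d^2\lambda)^{-1/4}$, and inequality~\eqref{dom:pos} from Proposition~\ref{W:pos} with $\beta=(\lambda\rho/n)^{1/2}$. Since $N(\lambda)$ is monotone, in proving~\eqref{count} we may assume that $\lambda\geqslant\beta$. Note that $K>8$, and set
$$
\gamma=e^{651K}\lambda,\qquad r^2=8K/\gamma,\qquad Q=\frac K2\log\frac\gamma\beta+\frac\lambda\beta.
$$

\smallskip
\noindent
{\it Step 1: the set to be covered.} Let $E(\lambda)$ be the span of the eigenfunctions with eigenvalues less than $\lambda$, and let $u\in E(\lambda)$ have unit norm in $L^2(\mu)$. Lipschitz functions are dense in $H^1(\Omega)$, so Proposition~\ref{hardy} applies to $u$. We use it once with the parameter $\gamma$, and once integrated over the parameters in $[\beta,\gamma]$:
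$$
\int_\Omega\gamma m_\gamma u^2d\mu\leqslant K,\qquad\int_\Omega\log(v_\beta/v_\gamma)\,u^2d\mu\leqslant Q.
$$
Both integrands are non-negative. By Markov's inequality, $\int_Gu^2d\mu\geqslant 1/2$ for the set
$$
G=\{x\in\Omega:\ \gamma m_\gamma(x)\leqslant 4K,\ \ v_\beta(x)\leqslant e^{4Q}v_\gamma(x)\},
$$
which does not depend on $u$. Write $V(x,R)=\mu(B(x,R)\cap\Omega)$. For $x\in G$ we have $m_\gamma(x)\leqslant r^2/2$, so at least half of the integral $v_\gamma(x)$ comes from $B(x,r)$. Thus,
\begin{equation}
\label{doubling}
v_\gamma(x)\leqslant 2V(x,r)\quad\text{and}\quad V(x,9r)\leqslant e^{81\gamma r^2}v_\gamma(x)\leqslant 2e^{648K}V(x,r).
\end{equation}

\smallskip
\noindent
{\it Step 2: the mean values.} Let $x_1,\ldots,x_J$ be a maximal collection of points in $G$ at mutual distances at least $2r$. The balls $B(x_i,r)$ are disjoint, and the balls $B(x_i,2r)$ cover $G$. Consider the indices $i$ such that $B(x_i,4r)$ contains a given point, and let $i_0$ be the one with the least $V(x_i,r)$. All the corresponding balls $B(x_i,r)$ lie in $B(x_{i_0},9r)$, so by~\eqref{doubling} there are at most $2e^{648K}$ such indices.

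As in~\cite{HKP}, consider the linear map $E(\lambda)\to\mathbb R^J$ given by the mean values over the sets $B(x_i,2r)\cap\Omega$. If a function $u$ of unit norm were in its kernel, Proposition~\ref{poincare} would give
$$
\frac12\leqslant\sum_i\int_{B(x_i,2r)\cap\Omega}u^2d\mu\leqslant 16r^2e^K\cdot 2e^{648K}\lambda=256Ke^{-2K},
$$
which is false for $K>8$. Hence the map is injective, and $N(\lambda)\leqslant J$.

\smallskip
\noindent
{\it Step 3: the number of balls.} For $y\in B(x_i,r)\cap\Omega$ and any $z$ we have $2D(y,z)\geqslant D(x_i,z)-2r^2$. Since $2\beta r^2\leqslant 1$, the definition of $G$ and relation~\eqref{doubling} yield
$$
v_{2\beta}(y)\leqslant e\,v_\beta(x_i)\leqslant 2e^{1+4Q}V(x_i,r).
$$
Integrating $v_{2\beta}^{-1}$ over the disjoint sets $B(x_i,r)\cap\Omega$, we obtain $J\leqslant 2e^{1+4Q}W(2\beta)$. Finally, $K\log(\lambda/\beta)\leqslant K^2+\lambda/\beta$, and therefore $4Q\leqslant 1304K^2+6\lambda/\beta$. This proves~\eqref{count}.
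\qed

\subsection{Proof of Theorem~\ref{main}}
Wang's Harnack inequality~\cite{Wa97}, see also~\cite[Section~5.6]{BGL}, says that if $\Ric_f\geqslant\rho$, then for any measurable $h\geqslant 0$ and any $x,y\in M$
$$
(P_th(x))^2\leqslant e^{\beta_tD(x,y)}P_t(h^2)(y),\qquad\text{where}\quad\beta_t=\frac{\rho}{e^{2\rho t}-1},
$$
and $\beta_t=1/(2t)$ for $\rho=0$. Let $\sigma$ be a probability measure, and define $\sigma_t$ by $\int h\,d\sigma_t=\int P_th\,d\sigma$. We divide the Harnack inequality by the exponential factor, and integrate it against $d\sigma(y)$. This shows that the squared norm of the functional $h\mapsto P_th(x)$ on $L^2(\sigma_t)$ is at most $(\int e^{-\beta_tD(x,y)}d\sigma(y))^{-1}$. By Bessel's inequality, any orthonormal family $(h_i)$ in $L^2(\sigma_t)$ satisfies
\begin{equation}
\label{bessel}
\sum_i\int(P_th_i)^2d\sigma\leqslant W(\sigma,\beta_t).
\end{equation}
Now let $\rho>0$, and take for $\sigma=\sigma_t$ the normalised measure $\mu$, and for $(h_i)$ the eigenfunctions. By Proposition~\ref{W:pos} with $\Omega=M$,
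$$
\sum_{k\geqslant 0}e^{-2t\lambda_k}\leqslant\exp\left(\frac{H}{2(e^{2\rho t}-1)}\right),
$$
which is~\eqref{trace} at the time $2t$.

The left-hand side of~\eqref{trace} is at least $\exp(\ell_k-t\lambda_k)$. For $\rho t=\log(1+H/\ell_k)$ its right-hand side equals $\exp(\ell_k/2)$. Hence $t\lambda_k\geqslant\ell_k/2$, which is the first inequality in~\eqref{lower}. The second follows from $\log(1+x)\leqslant x$.
\qed

\subsection{Proof of Theorem~\ref{yau}: the dimension bound}
We begin with two standard facts on the heat flow. By the Riccati inequality $\Delta_fr$ is non-increasing along shortest geodesics from $o$. Hence the function $b=\sqrt{1+r^2}$ satisfies $\abs{\nabla b}\leqslant 1$ and $\Delta_fb\leqslant A$ in the sense of distributions, for some $A>0$ depending on the manifold. For $S\geqslant 1$ we apply~\eqref{dynkin} to the function $\exp((b-(A+1)s)/S)$, and obtain
\begin{equation}
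\label{moment}
P_t(e^{b/S})\leqslant e^{(b+(A+1)t)/S}\qquad\text{for any}\quad t>0.
\end{equation}
In particular, the integrals $\int e^{b/s}d\nu_s$ are bounded for $s\geqslant 1$. So for any $u\in\mathcal P_\alpha$ we have
\begin{equation}
\label{growth}
q_s(u):=\int u(\cdot,-s)^2d\nu_s=O(s^{2\alpha})\qquad\text{as}\quad s\to+\infty.
\end{equation}

Next, $u(\cdot,-s)=P_t(u(\cdot,-s-t))$ for all $s\geqslant 0$ and $t>0$. Indeed, consider the difference between $u$ and the heat flow of $u(\cdot,-s-t)$. It solves the heat equation with zero initial data, and is $O(e^{b/2})$ by~\eqref{moment}. By the maximum principle its absolute value at the elapsed time $\tau$ is below the supersolution $\delta e^{b+(A+1)\tau}$ for every $\delta>0$.

The rest is the determinant argument of~\cite{CM97,Li}. Let $U\subset\mathcal P_\alpha$ be a subspace of finite dimension $J$. If $q_s(u)=0$, then $u$ vanishes on $M\times[-s,0]$. Thus the kernels of the quadratic forms $q_s$ on $U$ decrease and have trivial intersection, and $q_s$ is positive definite for all $s$ not less than some $s_0>0$.

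Fix $\epsilon>0$, and let $s\geqslant s_0$. We apply~\eqref{bessel} with $\sigma=\nu_s$, $t=\epsilon s$, and $h_i=u_i(\cdot,-s-t)$, where $(u_i)$ is a $q_{s+t}$-orthonormal basis of $U$. By Proposition~\ref{W:heat},
$$
\sum_iq_s(u_i)\leqslant W(\nu_s,1/(2\epsilon s))\leqslant e^{H/(2\epsilon)}.
$$
By the inequality between the arithmetic and geometric means, the determinants in a fixed basis of $U$ satisfy
$$
(\det q_{(1+\epsilon)s})^{1/J}\geqslant Je^{-H/(2\epsilon)}(\det q_s)^{1/J}.
$$
Iterating this relation and comparing the result with~\eqref{growth}, we conclude that
$$
\log J\leqslant H/(2\epsilon)+2\alpha\log(1+\epsilon)\leqslant H/(2\epsilon)+2\alpha\epsilon.
$$
The choice $\epsilon=\sqrt{H/(4\alpha)}$ gives~\eqref{dim}.
\qed

\section{Sharpness of the bounds}
\label{examples}

\subsection{Proof of Theorem~\ref{domains}: hyperbolic examples}
\label{hyp}
On the space $\mathbb H^n$ of curvature $-1$ take $f=(n-1)r^2$. Since $\Hess(r^2)\geqslant 2g$, we have $\Ric_f\geqslant\rho:=n-1$. Let $V(R)$ be the Riemannian volume of a ball of radius $R$, and set $R=2+\ell_k/(n-1)$. The inequality $\sinh(s+a)\geqslant e^a\sinh s$ shows that $V(R)/V(2)\geqslant k+1$. Hence $B(o,R)$ contains points $x_0,\ldots,x_k$ at mutual distances at least $2$.

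Let $\phi_i$ be an $n$-Lipschitz function that equals $1$ on $B(x_i,1-1/n)$ and vanishes outside $B(x_i,1)$. Since $\sinh s\leqslant a^{-1}e^{(1-a)s}\sinh(as)$ for $0<a\leqslant 1$, we have $V(1)\leqslant 4eV(1-1/n)$. So the unweighted Rayleigh quotient of $\phi_i$ is at most $4en^2$. The functions $u_i=e^{f/2}\phi_i$ vanish outside disjoint balls, and
$$
\frac{\int\abs{\nabla u_i}^2d\mu}{\int u_i^2d\mu}=\frac{\int\abs{\nabla\phi_i+\phi_i\nabla f/2}^2d\vol}{\int\phi_i^2d\vol}\leqslant 8en^2+2(n-1)^2(R+1)^2.
$$
By the variational principle,
\begin{equation}
\label{hyp:bound}
\lambda_k\leqslant 40(n+\ell_k)^2
\end{equation}
both on $\mathbb H^n$ and on the convex domain $\Omega=B(o,R+1)$. The diameter of the latter equals $6+2\ell_k/(n-1)$, and~\eqref{dom:ex} follows.
\qed

\subsection{Proof of Theorem~\ref{sharp}}
\label{closed}
The lower bound follows from~\eqref{lower} and $\lambda_1\geqslant\rho$, because $\log(1+H/\ell_k)\leqslant 5\log(1+n/\ell_k)$. For the upper bound we distinguish two cases.

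\smallskip
\noindent
{\it Case 1: $\ell_k\leqslant n/2$.} The Gaussian space with $\rho=1$ has $\binom{n+j}{j}\geqslant(1+n/j)^j$ eigenvalues that do not exceed an integer $j$. Set $y=n/\ell_k\geqslant 2$ and $x=2\ell_k/\log(1+y)$. Then $n/x\geqslant y/2$, and
$$
x\log(1+n/x)\geqslant x\log(1+y/2)\geqslant(x/2)\log(1+y)=\ell_k.
$$
The left-hand side is an increasing function of $x$, and hence $\lambda_k\leqslant\lceil x\rceil$.

\smallskip
\noindent
{\it Case 2: $\ell_k\geqslant n/2$.} By~\eqref{hyp:bound}, on the hyperbolic space we have
$$
\lambda_k/\rho\leqslant c_2\ell_k^2/n\leqslant c_2\ell_k/\log(1+n/\ell_k).
$$

It remains to construct closed examples for $n\geqslant 4$. Set $m=n-2$ and $R=2+\ell_k/(m-1)$. Equip $\mathbb H^m\times\mathbb R^3$ with the weight $f=(m-1)(r^2+\abs{z}^2)$, so that its Bakry-\'Emery curvature is at least $m-1$. Let $\eta\geqslant 0$ be a smooth convex function on $\mathbb R$ that vanishes exactly on $(-\infty,R+1]$. Then $F=\eta(r)+\abs{z}^2$ is smooth, convex, and proper, and for $\delta>0$ the hypersurface $\Sigma=\{F=\delta^2\}$ is diffeomorphic to $S^n$.

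The second fundamental form $S=\Hess F/\abs{\nabla F}$ of $\Sigma$ is non-negative. Each tangent space meets the factor $\mathbb R^3$ in dimension at least two, so at least two principal curvatures are not less than $2/\abs{\nabla F}$. This quantity tends to infinity uniformly as $\delta\to 0$, while $\abs{\nabla f}$ remains bounded. By the Gauss equation, for a unit tangent vector $e$ and the outer unit normal $\nu$ we have
$$
\Ric_f^\Sigma(e,e)=\Ric_f(e,e)-\mathit{Sec}(e,\nu)+\left\langle\left((\tr S-\partial_\nu f)S-S^2\right)e,e\right\rangle.
$$
The ambient sectional curvature is non-positive. The operator in the last term has the eigenvalues $s_i(\sum_{j\ne i}s_j-\partial_\nu f)$, where $s_i$ are the principal curvatures, and they are non-negative for a small $\delta$. Thus $\Ric_f^\Sigma\geqslant\rho:=m-1$.

Finally, $\Sigma$ contains the Riemannian product $B(o,R+1)\times S^2(\delta)$, on which $f$ differs from $(m-1)r^2$ by a constant. The test functions of Section~\ref{hyp} lift to it with the same Rayleigh quotients. Hence, for any $k\geqslant 1$ this construction gives
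\begin{equation}
\label{closed:bound}
\lambda_k(\Sigma)/\rho\leqslant c_3(n+\ell_k)^2/n,
\end{equation}
which is the required bound when $\ell_k\geqslant n/2$.
\qed

\subsection{Proof of Theorem~\ref{yau}: examples with many harmonic functions}
Let $(\Sigma,g_\Sigma,h)$ be a closed weighted manifold of dimension $p=n-1$ whose Bakry-\'Emery curvature is at least $1$, and set $\Theta=\max\abs{\nabla h}$. Define functions of $x\in\mathbb R$ by
$$
\psi=e^{2\omega}=\psi_0+\tfrac14\log(1+e^x),\qquad a(x)=1+(p+2\Theta^2)\int_x^{+\infty}\omega'(s)^2ds.
$$
We have $0<\psi'\leqslant 1/4$, $\psi''\leqslant 1/16$, and $\int_{\mathbb R}\omega'^2\leqslant 1/(16\psi_0)$. Choose the constant $\psi_0$ so large that $1\leqslant a\leqslant 2$. On $M=\mathbb R\times\Sigma$ consider the complete metric and the weight
$$
g=dx^2+\psi\,g_\Sigma,\qquad f=h+p\,\omega-\int_0^xa(s)\,ds.
$$
Then $\Delta_f=\partial_x^2+a\,\partial_x+\psi^{-1}\Delta_h$. For a $g$-unit vector $e$ tangent to $\Sigma$ the warped product formulas give
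\begin{align*}
\Ric_f(\partial_x,\partial_x)&=-a'-p\,\omega'^2=2\Theta^2\omega'^2,\\
\abs{\Ric_f(\partial_x,e)}&=\omega'\abs{dh(e)}\leqslant\Theta\,\omega'\psi^{-1/2},\\
\Ric_f(e,e)&\geqslant\psi^{-1}-\omega''-a\,\omega'\geqslant\psi^{-1}(1-\psi''/2-a\psi'/2)\geqslant(2\psi)^{-1}.
\end{align*}
Therefore $\Ric_f\geqslant 0$.

Let $\varphi$ be an eigenfunction on $\Sigma$ with an eigenvalue $\lambda$. The solution of the equation $z'=\lambda/\psi-az-z^2$ with $z(-T)=0$ satisfies
$$
0\leqslant z(x)\leqslant\lambda\int_{-\infty}^xe^{s-x}\psi(s)^{-1}ds\qquad\text{for any}\quad x\geqslant-T.
$$
Letting $T\to+\infty$, we obtain a solution on $\mathbb R$ with the same bounds. The integral on the right is asymptotic to $4/x$ as $x\to+\infty$. Hence $w(x)=\exp\int_0^xz$ is bounded for $x\leqslant 0$, and is $O(x^{5\lambda})$ as $x\to+\infty$. Since $w''+aw'=\lambda w/\psi$, the product $w\varphi$ belongs to $\mathcal H_{5\lambda}$. Consequently, $\dim\mathcal H_\alpha\geqslant k+1$ whenever $\alpha\geqslant 5\lambda_k(\Sigma)$.

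For $n\geqslant 5$ we take for $\Sigma$ the closed example of Section~\ref{closed} in dimension $n-1$, rescaled so that $\rho=1$. By~\eqref{closed:bound}, $5\lambda_k(\Sigma)\leqslant c_4(n+\ell_k)^2/n$. Let $k$ be the greatest index for which the right-hand side does not exceed $\alpha$. Then $\ell_k\geqslant\sqrt{n\alpha/c_4}-n-1$. If $C_4$ is sufficiently large and $\alpha\geqslant C_4n$, such an index exists and $\ell_k\geqslant C_4^{-1}\sqrt{n\alpha}$.
\qed

\end{document}

The reference list above is cut short by a malformed entry; the complete list, which replaces it, is:

\end{document}
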